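\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{exa}{Example}[section]
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\db}{\overline\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Zero sets of $H^p$ functions in lineally convex domains]
{Zero Sets of $H^p$ Functions in Lineally Convex Domains: a Carleson Condition on the Area Alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A divisor in a lineally convex domain of finite type is shown to be the zero set of an $H^p$ function as soon as its area, weighted by the distance to the boundary, is a Carleson measure. The tangential conditions of Varopoulos' theorem are thus superfluous. Finite type is not: even with those conditions, the theorem fails in some smooth convex domain of $\C^n$ for every $n\ge3$.
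\end{abstract}

\maketitle

\section{Introduction}

In the disc, the Blaschke condition describes the zero sets of the Nevanlinna class and of every Hardy space. In several variables it still does so for the Nevanlinna class on many domains. This is due to G.~M.~Henkin \cite{Hen} and H.~Skoda \cite{Sko} for strictly pseudoconvex domains. It was extended to convex domains of finite type in \cite{BCD,Cum,DM}, and to lineally convex domains of finite type in \cite{CDM}.

For Hardy spaces, the basic sufficient condition was found by N.~Th.~Varopoulos \cite{Var} in strictly pseudoconvex domains (see also \cite{AC}). W.~Alexandre \cite{Ale} carried it over to convex domains of finite type, and P.~Charpentier and Y.~Dupain \cite{CD} to lineally convex domains of finite type. In all these theorems the hypothesis has two parts. The Blaschke measure of the divisor must be a Carleson measure, and so must the complex tangential components of the current of integration, taken with much larger weights. The second part does not follow from the first, even in the ball.

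Here we remove the second part from the theorem of \cite{CD}, and obtain an exponent $p$ of the optimal order. We have not found this statement in the literature, even for the ball. We then show that the other hypothesis of \cite{CD}, finite type, cannot be removed when $n\ge3$.

\section{Main results}\label{sec:main}

Throughout, $\Omega$ is a bounded domain in $\C^n$, $n\ge2$, with $\mathcal C^\infty$ boundary. We write $\delta$ for the distance to $\partial\Omega$, $\lambda$ for Lebesgue measure and $\sigma$ for surface measure on $\partial\Omega$.

\begin{defn}
$\Omega$ is \emph{lineally convex} if, near each $\xi\in\partial\Omega$, it is disjoint from the complex tangent hyperplane at $\xi$. Such a domain is of \emph{finite type} if the order of contact of complex lines with $\partial\Omega$ is bounded by an integer $m\ge2$.
\end{defn}

For $z\in\Omega$ and $v,w\in\C^n$, let $1/\|v\|_z$ be the supremum of the $r$ such that $z+tv\in\Omega$ for all complex $|t|<r$. Put
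\begin{gather*}
B(z,r)=\{z+v:\|v\|_z<r\},\qquad \Delta(z,w)=1+\|w-z\|_z,\\
V(z)=\lambda(B(z,1)),\qquad S(z)=V(z)/\delta(z).
\end{gather*}
The set $\Omega\cap B(z,2)$ is a Carleson tent, and $S(z)$ is comparable to the area of its base. A positive measure $\mu$ on $\Omega$ is a \emph{Carleson measure} if
\[
\|\mu\|:=\sup_{z\in\Omega}\frac{\mu(B(z,2))}{S(z)}<\infty .
\]
We also set $\|\mu\|_*=\lim_{t\to0}\|\mathbf 1_{\{\delta<t\}}\mu\|\le\|\mu\|$. A $(1,1)$-current $\vartheta$ of order zero is a \emph{Carleson current} if the measures
\begin{equation}\label{eq:strong}
\frac{|\vartheta(v_1,v_2)|}{\delta(z)\,\|v_1\|_z\|v_2\|_z}
\end{equation}
have bounded Carleson norms as $v_1,v_2$ run over the smooth nonvanishing vector fields. In finite type these are the notions used in \cite{CD} (see Section~\ref{sec:geo}).

The \emph{Blaschke measure} $\mu_X$ of a divisor $X$ is $\delta$ times the area measure of $X$, counted with multiplicities. A holomorphic function \emph{defines} $X$ if its divisor is $X$.

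\begin{mainthm}
Let $\Omega$ be lineally convex of finite type. There is $c_\Omega>0$ with the following property. If $X$ is a divisor in $\Omega$ and $\mu_X$ is a Carleson measure, then $X$ is defined by a function which belongs to $H^p(\Omega)$ for every $p>0$ such that $p\,\|\mu_X\|_*<c_\Omega$. In particular, if $\|\mu_X\|_*=0$, this function belongs to every $H^p(\Omega)$, $p<\infty$.
\end{mainthm}

The Main Theorem of \cite{CD} gives some $p>0$ when the current of integration $\vartheta_X$ is a Carleson current. Constant vector fields in \eqref{eq:strong} show that this hypothesis implies ours, and Example~\ref{ex:weak} shows that it is strictly stronger. By Example~\ref{ex:sharp}, the order $1/\|\mu_X\|_*$ of the exponent cannot be improved.

The Main Theorem comes from a pointwise estimate which needs only the Blaschke condition. For $z\in\overline\Omega$ let
\[
\mathcal B_N\mu(z)=\int_\Omega\Delta(\zeta,z)^{-N}\,\frac{d\mu(\zeta)}{S(\zeta)} .
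\]

\begin{thm}\label{thm:point}
Let $\Omega$ be lineally convex of finite type and let $N\ge2n+1$. There is $C=C(\Omega,N)$ such that every divisor $X$ with $\mu_X(\Omega)<\infty$ is defined by a function $f$ satisfying
$\log|f|\le C\,\mathcal B_N\mu_X$ in $\Omega$.
\end{thm}

This is an analogue of Tsuji's estimate for canonical products in the disc \cite{Tsu}. It also contains the Nevanlinna theorem of \cite{CDM} and a result on bounded functions (Corollary~\ref{cor:bdd}). The next theorem shows that finite type is needed, both in our Main Theorem and in that of \cite{CD}.

\begin{thm}\label{thm:counter}
For every $n\ge3$ there are a smoothly bounded convex domain $\Omega\subset\C^n$ and a divisor $X$ in $\Omega$ such that $\vartheta_X$ is a Carleson current, but no function defining $X$ is $O(\delta^{-N})$ for any $N$. In particular $X$ is not defined by a function of $H^p(\Omega)$ for any $p>0$.
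\end{thm}

\begin{rem}
We do not know whether finite type can be dropped when $n=2$.
\end{rem}

Earlier proofs solve a $d$-equation and then a $\db$-equation, and bound $\log|f|$ from both sides. We solve the equations in the opposite order, and bound $\log|f|$ from above only, by a maximum principle. The idea that positivity can give an upper bound where no two-sided bound is available goes back to B.~Berndtsson \cite{Ber}, who used explicit kernels in the ball.

Section~\ref{sec:geo} contains the geometry. In Section~\ref{sec:carl} we deduce the Main Theorem from Theorem~\ref{thm:point}. Theorems~\ref{thm:point} and~\ref{thm:counter} are proved in Sections~\ref{sec:point} and~\ref{sec:counter}.

\section{Geometry of lineally convex domains of finite type}\label{sec:geo}

In Sections \ref{sec:geo}--\ref{sec:point}, $\Omega$ is lineally convex of finite type. Implicit constants depend only on $\Omega$ and on the exponents in the statement at hand.

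We use the following known facts about smoothly bounded lineally convex domains (\cite[\S4.6]{Hor}, \cite[Chapter 2]{APS}). The complex tangent hyperplanes do not meet $\Omega$ at all. The intersection of $\Omega$ with a complex line is connected. The domain is pseudoconvex and homeomorphic to a ball. In particular every divisor has a defining function, so no cohomological hypothesis is needed.

Let $\mathcal L$ be the set of complex affine functions without zeros in $\Omega$. Each boundary point is a zero of one of them, so
\begin{equation}\label{eq:dual}
\|v\|_z=\sup_{\ell\in\mathcal L}\frac{|d\ell(v)|}{|\ell(z)|}.
\end{equation}
Thus $\|\cdot\|_z$ is a norm. Moreover $|v|\lesssim\|v\|_z$, $\max_{|v|=1}\|v\|_z=1/\delta(z)$ and $V\gtrsim\delta^{2n}$. From $|\ell(z)/\ell(\zeta)-1|\le\|z-\zeta\|_\zeta$ we get, for $\zeta,z\in\Omega$ and $w\in\C^n$,
\begin{equation}\label{eq:funk}
\begin{aligned}
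\|v\|_\zeta&\le\Delta(\zeta,z)\|v\|_z, & \Delta(\zeta,w)&\le\Delta(\zeta,z)\Delta(z,w),\\
\delta(z)&\le\Delta(\zeta,z)\delta(\zeta), & V(z)&\le\Delta(\zeta,z)^{2n}V(\zeta),
\end{aligned}
\end{equation}
and $\|v\|_z\le(1-r)^{-1}\|v\|_\zeta$ if $z\in B(\zeta,r)$, $r<1$. So, for fixed $r<1$, the norms, $\delta$ and $V$ vary by bounded factors on $B(\zeta,r)$. A \emph{step} is a pair of points each of which lies in the ball $B(\cdot,1/2)$ about the other.

Fix $t_0>0$ small. Let $\nu$ be $\nabla\delta$ multiplied by a smooth cut-off with values in $[0,1]$, equal to $1$ where $\delta\le t_0$ and to $0$ where $\delta\ge2t_0$. For $z\in\overline\Omega$ put $z_t=z+t\nu(z)$. For $0<t\le2t_0$,
\begin{equation}\label{eq:normal}
\delta(z_t)=\delta(z)+t|\nu(z)|\simeq\delta(z)+t,\qquad \Delta(z_t,z)\le2 .
\end{equation}

Finite type enters only through the next lemma, which is a form of standard estimates (compare \cite[Section 3]{CD}).

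\begin{lem}\label{lem:type}
For $z,z'\in\Omega$ and $0\le t\le t_0$:
\begin{enumerate}
\item $|v|\lesssim\delta(z)^{1/m}\|v\|_z$;
\item $\|v\|_{z_t}\le C_1\,(\delta(z)/\delta(z_t))^{1/m}\|v\|_z$, with $C_1=C_1(\Omega)\ge1$;
\item $\|z'_t-z_t\|_{z_t}\lesssim(\delta(z)/\delta(z_t))^{1/m}\|z'-z\|_z$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1) and (2) we may assume $\delta(z)\le t_0$ and $|v|=1$. Let $\rho$ be a defining function and
$\Pi_z(r)=\sum_{1\le i+j\le m}|\partial_v^i\db_v^j\rho(z)|\,r^{i+j}$.
By finite type and compactness, $\Pi_z(r)\gtrsim r^m$ for $r\le1$. Taylor's formula and the equivalence of norms on polynomials of degree $m$ then give, for small $r$,
\[
\max_{|s|\le r}|\rho(z+sv)-\rho(z)|\simeq\Pi_z(r).
\]
For $r=1/\|v\|_z$ the left side is $\simeq\delta(z)$, because the disc reaches $\partial\Omega$ and $\delta\le2\delta(z)$ on it. Hence this $r$ is small and $\Pi_z(r)\simeq\delta(z)$, which gives (1). With $r'=1/\|v\|_{z_t}$ we have $\delta(z_t)\simeq\Pi_{z_t}(r')=\Pi_z(r')+O(tr')$. Since $r'$ is small,
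\[
\delta(z_t)\simeq\Pi_z(r')\lesssim\max\{r'/r,(r'/r)^m\}\,\delta(z),
\]
which gives (2). Finally (3) follows from (2), since
$\|t(\nu(z')-\nu(z))\|_{z_t}\lesssim|z'-z|\lesssim\|z'-z\|_{z_t}$.
\end{proof}

\begin{rem}
In the notation of \cite{CD}, the proof shows that $k(z,v)\simeq\delta(z)\|v\|_z$, and that $\tau(\xi,v,t)\simeq1/\|v\|_{\xi_t}$ for $\xi\in\partial\Omega$. By \cite[(3.6), (3.7)]{CD}, the extremal polydiscs therefore satisfy $P_{t/C}(\xi)\subset B(\xi_t,2)\subset P_{Ct}(\xi)$. So our Carleson measures and currents are those of \cite{CD}.
\end{rem}

\begin{lem}\label{lem:chain}
There is $C_0$ with the following property. Let $\zeta,z\in\Omega$, $R\ge\max\{2,\Delta(\zeta,z)\}$, $\delta(\zeta)\le s\le2\delta(\zeta)$ and $T=\min\{t_0,C_0R^ms\}$. Then $\delta(z_T)\lesssim R^m\delta(\zeta)$, and $\zeta$ is joined to $z_T$ by $O(\log R)$ steps. In particular $\Delta(\zeta,z_T)$ and $\Delta(z_T,\zeta)$ are at most $R^C$.
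\end{lem}

\begin{proof}
We have $\delta(z_T)\le R\delta(\zeta)+T$. Along the normal, $\zeta$ is joined to $\zeta_T$ by $O(\log R)$ steps. If $T<t_0$ and $C_0$ is large, then $\|z_T-\zeta_T\|_{\zeta_T}<1/3$ by Lemma~\ref{lem:type}(3), so one more step suffices. If $T=t_0$, both points lie in the compact set $\{\delta\ge t_0\}$, and boundedly many steps suffice. The last assertion follows from \eqref{eq:funk}.
\end{proof}

\begin{lem}\label{lem:sum}
If $M$ is large enough and $0<\alpha\le1$, then
\[
\int_\Omega\Delta(\zeta,z)^{-M}\Big(\frac{\delta(z)}{\delta(\zeta)}\Big)^{\alpha}\,\frac{d\lambda(\zeta)}{V(\zeta)}\lesssim1,\qquad z\in\Omega.
\]
\end{lem}

\begin{proof}
For dyadic $R\ge2$ and $s$, consider the set of $\zeta$ with $\Delta(\zeta,z)\le R$ and $s/2<\delta(\zeta)\le s$. It is empty unless $s\ge\delta(z)/R$. By Lemma~\ref{lem:chain} it lies in $B(z_T,R^C)$, and $V\ge R^{-2nC}V(z_T)$ on it. So its measure for $d\lambda/V$ is at most $R^{4nC}$. Summing over $s$ bounds the integral by a multiple of $\sum_RR^{4nC+1-M}$.
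\end{proof}

\section{Some properties of Carleson measures}\label{sec:carl}

\begin{lem}\label{lem:tents}
There is $\kappa\ge1$ such that, for $\zeta,\zeta'\in\Omega$ and $R\ge2$:
\begin{enumerate}
\item $\sigma(\partial\Omega\cap B(\zeta,R))\lesssim R^\kappa S(\zeta)$;
\item $\mu(\Omega)\lesssim\|\mu\|$ and $\mu(B(\zeta,R))\lesssim R^\kappa\|\mu\|S(\zeta)$;
\item if $\delta(\zeta')\le\delta(\zeta)$ and $B(\zeta,R)\cap B(\zeta',R)$ meets $\overline\Omega$, then $\zeta'\in B(\zeta,R^\kappa)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The normal segments of length $\min\{\delta(\zeta),t_0\}$ issuing from this set lie in $B(\zeta,R+1)$, whose volume is $(R+1)^{2n}V(\zeta)$.

(2) Finitely many balls $B(z,2)$ cover $\overline\Omega$, whence the first bound. Let $T=C_0R^m\delta(\zeta)$. If $T\le t_0$, then $B(\zeta,R)\subset B(\zeta_T,2)$ by Lemma~\ref{lem:type}(2), and $S(\zeta_T)\lesssim R^{2nm}S(\zeta)$ by \eqref{eq:funk}. Otherwise $S(\zeta)\gtrsim R^{-2nm}$ and the first bound applies.

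(3) Take $z\in\Omega$ in the intersection. Lemma~\ref{lem:chain}, applied to $\zeta'$ and $z$, gives $T\lesssim R^m\delta(\zeta')$ with $\Delta(z_T,\zeta')\le R^C$. Also $\Delta(\zeta,z_T)\le1+R+T/\delta(\zeta)\lesssim R^m$. Now use \eqref{eq:funk}.
\end{proof}

The next proposition is the classical exponential integrability of the balayage of a Carleson measure.

\begin{prop}\label{prop:exp}
For $N$ large there is $c>0$ such that, for all $\mu$,
\[
\int_{\partial\Omega}\mathcal B_N\mu\,d\sigma\lesssim\mu(\Omega),\qquad
\int_{\partial\Omega}e^{p\,\mathcal B_N\mu}\,d\sigma\lesssim1\quad\text{if }p\|\mu\|\le c .
\]
\end{prop}

\begin{proof}
Let $h_R(\xi)=\int\mathbf 1_{B(\zeta,R)}(\xi)\,d\mu(\zeta)/S(\zeta)$, so that $\mathcal B_N\mu\lesssim\sum_{j\ge1}2^{-jN}h_{2^j}$. The first bound follows from Lemma~\ref{lem:tents}(1). Next,
\[
\int h_R^k\,d\sigma\le k!\int_{\delta(\zeta_1)\ge\dots\ge\delta(\zeta_k)}
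\sigma\Big(\partial\Omega\cap\bigcap_iB(\zeta_i,R)\Big)\prod_i\frac{d\mu(\zeta_i)}{S(\zeta_i)} .
\]
The area in the integrand is $\lesssim R^\kappa S(\zeta_k)$. It vanishes unless $\zeta_{i+1}\in B(\zeta_i,R^\kappa)$ for all $i<k$. Integrating in $\zeta_k,\dots,\zeta_1$ in turn with Lemma~\ref{lem:tents}(2), we get the bound $k!\,(CR^{\kappa^2}\|\mu\|)^k$. For $N>\kappa^2$, Minkowski's inequality gives $\int(\mathcal B_N\mu)^kd\sigma\le k!\,(C\|\mu\|)^k$. Sum the exponential series.
\end{proof}

\begin{proof}[Proof of the Main Theorem, assuming Theorem~\ref{thm:point}]
Fix $N$ large and let $f$ and $C$ be given by Theorem~\ref{thm:point}. By \eqref{eq:funk} and \eqref{eq:normal}, $\Delta(\zeta,\xi)\le2\Delta(\zeta,\xi_t)$ for $\xi\in\partial\Omega$. Hence
\begin{equation}\label{eq:max}
\sup_{0<t\le t_0}\log|f(\xi_t)|\le2^NC\,\mathcal B_N\mu_X(\xi).
\end{equation}
Put $c_\Omega=c/(2^NC)$. If $p\|\mu_X\|_*<c_\Omega$, write $\mu_X=\mu'+\mu''$ with $p\|\mu'\|<c_\Omega$ and $\mu''$ compactly supported in $\Omega$. Then $\mathcal B_N\mu''$ is bounded, and Proposition~\ref{prop:exp} for $\mu'$ gives $f\in H^p(\Omega)$.
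\end{proof}

If we only know that $\mu_X(\Omega)<\infty$, then \eqref{eq:max} shows that $f$ is in the Nevanlinna class. The following consequence is due to Berndtsson \cite{Ber} for the ball, and was proved by J.~Arlebrink \cite{Arl} in the strictly pseudoconvex setting.

\begin{cor}\label{cor:bdd}
In a smoothly bounded convex domain of finite type in $\C^2$, every divisor of finite area is defined by a bounded function.
\end{cor}

\begin{proof}
For $\delta(\zeta)<t_0$, the function $\ell_\zeta(z)=1+(z-\zeta)\cdot\overline{\nu(\zeta)}/\delta(\zeta)$ has positive real part in $\Omega$, and $\delta(z)/\delta(\zeta)\le|\ell_\zeta(z)|\le\Delta(\zeta,z)$. The convex set $B(\zeta,1)$ contains a normal disc of radius $\delta$ and a tangential disc of radius $\simeq\sqrt\delta$, so $S\gtrsim\delta^2$. As the area is finite,
\[
H(z)=\int_{\delta<t_0}\frac{d\mu_X(\zeta)}{(1+\ell_\zeta(z))S(\zeta)}
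\]
is holomorphic in $\Omega$. Since $\re(1+\ell_\zeta)^{-1}\ge(2\Delta(\zeta,\cdot))^{-2}$, the function $fe^{-4CH}$ is bounded.
\end{proof}

The two examples below are in the unit ball. There $\|\mu\|\simeq\sup r^{-n}\mu(Q(\xi,r))$, where $Q(\xi,r)=\{z:|1-z\cdot\bar\xi|<r\}$ and $|\xi|=1$.

\begin{exa}\label{ex:weak}
Let $X$ be the union of the hyperplanes $X_k=\{1-z_1=2^{-k}z_2\}$, $k\ge1$. Then $\mu_X$ is a Carleson measure, but $\vartheta_X$ is not a Carleson current.

Indeed, write $z=(z_1,z_2,z'')$. On $X_k$ we have $|z_2|<2^{1-k}$. Using $(z_2,z'')$ as parameters,
\[
\mu_{X_k}(Q(\xi,r))\lesssim r^{n-1}\min\{4^{-k},\ r,\ r^2|\xi_2-2^{-k}\xi_1|^{-2}\}.
\]
The terms with $4^{-k}\le r$ sum to $O(r^n)$. So do the others if $|\xi_1|\ge1/2$, because the corresponding numbers $2^{-k}$ are $\sqrt r$-separated. If $|\xi_1|<1/2$ and $r$ is small, boundedly many $X_k$ meet $Q(\xi,r)$.

Now take $v_1=v_2=e_2$ in \eqref{eq:strong}. On the set $\{|z_1-1+r|<r/2,\ |z_2|<\sqrt r/4,\ |z''|<\sqrt r/4\}$ we have $\delta\|e_2\|_z^2\simeq1$. Each $X_k$ with $2^k\le1/(6\sqrt r)$ gives this set a mass $\simeq r^n$ for $\vartheta_X(e_2,e_2)$. So \eqref{eq:strong} gives $Q(e_1,2r)$ a mass $\gtrsim r^n\log(1/r)$.
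\end{exa}

That $p$ cannot be prescribed in advance goes back to \cite{Var}. Here is a quantitative example.

\begin{exa}\label{ex:sharp}
Let $X$ be the divisor of $\prod_{j\ge1}(1-2z_1^{2^j})$. Then $\mu_X$ is a Carleson measure. To see this, put $t=1-|\xi_1|$, and note that $z_1$ varies by $O(r+\sqrt{rt})$ on $Q(\xi,r)$. If $t\ge Cr$, then $Q(\xi,r)$ meets boundedly many hyperplanes of $X$, each with mass $O(r^n)$ there. Otherwise it meets only factors with $2^{-j}\lesssim r$. For each of these it meets $O(2^jr)$ hyperplanes, of mass $O(2^{-jn})$ each, and the total is again $O(r^n)$.

If $f$ defines $kX$, Jensen's formula shows that the mean of $\log|f(se^{i\theta},0)|$ is $k\log\frac1{1-s}+O(1)$. Functions in $H^p$ are $O(\delta^{-n/p})$. So $f\in H^p$ forces $p\le n/k$, whereas $\|\mu_{kX}\|_*=k\|\mu_X\|_*$.
\end{exa}

\section{Proof of Theorem \ref{thm:point}}\label{sec:point}

Put $\eps=1/(2m)$. A positive function $a$ on $\Omega$ is \emph{$N$-tempered} if
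\[
a(\zeta)\le\Big(\frac{\delta(\zeta)}{\delta(z)}\Big)^{\eps}\Delta(\zeta,z)^N\,a(z),\qquad \zeta,z\in\Omega.
\]
By \eqref{eq:funk}, the functions $\delta^\eps\Delta(\zeta,\cdot)^{-N}$ and $\delta^{\eps-k}$, $0\le k\le N$, are $N$-tempered. The class is stable under positive multiples, and under sums, integrals and suprema when these are finite. By \eqref{eq:normal},
\begin{equation}\label{eq:up}
a(z_t)\le2^N(\delta(z_t)/\delta(z))^\eps a(z).
\end{equation}
For a function or measure $g$ we write $[g](z)=V(z)^{-1}\int_{B(z,1/2)}|g|$. For a $(0,1)$-form $\omega$, possibly with measure coefficients, $\|\omega\|$ is its pointwise length for the norm dual to $\|\cdot\|_z$. The Euclidean length is written $|\cdot|$.

\subsection{The $\db$-equation}

\begin{prop}\label{prop:dbar}
For each $N$ there is an integral operator $K$ with the following properties. Let $a$ be $N$-tempered and let $\omega$ be a $\db$-closed $(0,1)$-current of order zero.
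\begin{enumerate}
\item If $[\,\|\omega\|\,]\le a/\delta$, then $\db K\omega=\omega$ and $[K\omega]\lesssim a/\delta$.
\item If $\omega$ is smooth and $\|\omega\|\le a$, then $\db K\omega=\omega$, and $|K\omega(z')-K\omega(z)|\lesssim a(z)$ for $|z'-z|\le\delta(z)/10$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{The weight.} Take a maximal family of disjoint balls $B(\zeta_i,1/20)$. The balls $B(\zeta_i,1/5)$ cover $\Omega$, and the balls $B(\zeta_i,1/4)$ have bounded overlap, by comparison of volumes. So there is a smooth partition of unity $(\chi_i)$, subordinate to the latter, with $|d\chi_i(v)|\lesssim\|v\|_{\zeta_i}$.

The $\ell\in\mathcal L$ with $\ell(\zeta_i)=1$ form a compact set. Choose $\ell_{i1},\dots,\ell_{in}$ in it maximizing $|\det(d\ell_{i1},\dots,d\ell_{in})|$. By Cramer's rule and \eqref{eq:dual},
\[
\max_j|d\ell_{ij}(v)|\le\|v\|_{\zeta_i}\le\sum_j|d\ell_{ij}(v)| .
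\]
In particular $\ell_{ij}$ maps $B(\zeta_i,1)$ onto the disc $D=\{|t-1|<1\}$.

We now use the square root device from the proof of the Riemann mapping theorem. Let $y_{ij}$ be the holomorphic square root of $\ell_{ij}$ on $\Omega$ with $y_{ij}(\zeta_i)=1$. If $\ell_{ij}(z)=\ell_{ij}(z')$, then $y_{ij}(z)=y_{ij}(z')$, because the section of $\Omega$ by the line through $z$ and $z'$ is connected. Hence $y_{ij}$ omits the open set $-\sqrt D$. It follows that
\[
Y_{ij}:=y_{ij}(\zeta)+y_{ij}(z)\quad\text{satisfies}\quad |Y_{ij}|\gtrsim1+|\ell_{ij}(z)|^{1/2}
\]
for $\zeta\in B(\zeta_i,1/4)$ and $z\in\Omega$. Put $G_{ij}=2y_{ij}(\zeta)/Y_{ij}=1-d\ell_{ij}(z-\zeta)/Y_{ij}^2$, and
\begin{gather*}
G=\sum_i\chi_i(\zeta)\prod_jG_{ij},\qquad
q=-\sum_{i,j}\chi_i(\zeta)\,G_{i1}\cdots G_{i,j-1}\,Y_{ij}^{-2}\,d\ell_{ij},\\
s=\sum_{i,j}\chi_i(\zeta)\,\overline{d\ell_{ij}(\zeta-z)}\;d\ell_{ij}.
\end{gather*}
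We regard $q$ and $s$ as $(1,0)$-forms in $\zeta$. The form $q$ is holomorphic in $z$, and $G=1+q(z-\zeta)$. Write $r=\|z-\zeta\|_\zeta$ and $\Delta=1+r$. Measuring forms in $\zeta$ by means of $\|\cdot\|_\zeta$, we have
\begin{equation}\label{eq:pieces}
|G|\lesssim\Delta^{-1/2},\quad \|\db_\zeta q\|\lesssim1,\quad \|s\|\lesssim r,\quad \|\db_\zeta s\|\lesssim\Delta,\quad s(\zeta-z)\simeq r^2 .
\end{equation}

\emph{The formula.} For an integer $P>n$, the kernel of Berndtsson and Andersson \cite{BA} is
\[
\mathcal K=\sum_{k=0}^{n-1}c_{k}\,G^{P-k}\,\frac{s\wedge(\db s)^{n-1-k}\wedge(\db q)^k}{(s(\zeta-z))^{n-k}},
\]
with constants $c_k=c_k(n,P)$ and $\db$ acting in both variables. Let $K$ and $K'$ be the operators given, up to sign, by its components of bidegree $(0,0)$ and $(0,1)$ in $z$. Since $q$ is holomorphic in $z$, their formula reads $\varphi=\db K\varphi+K'\db\varphi$ for smooth $(0,1)$-forms $\varphi$ with compact support.

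By regularization it applies to $\varphi=\chi(\delta/\eta)\omega$, where $\chi$ is smooth, vanishes near $0$ and equals $1$ on $[1,\infty)$. In both cases of the proposition $\int\delta^k|\omega|<\infty$ for some $k=k(n,N)$. For $z$ in a compact set and $\zeta$ near $\partial\Omega$, we have $\mathcal K=O(\delta(\zeta)^{P/2-C})$ with $C$ independent of $P$, because $\Delta\ge\delta(z)/\delta(\zeta)$. Taking $P$ large and letting $\eta\to0$ gives $\db K\omega=\omega$.

\emph{The estimates.} Let $K(\zeta,z)$ be the kernel of $K$. Given $M$, we claim that for $P$ large
\begin{equation}\label{eq:kernel}
|K\wedge\omega|\lesssim\frac{\|\omega\|}{r^{2n-1}\Delta^MV(\zeta)},\qquad
\delta(z)|\nabla_zK\wedge\omega|\lesssim\Big(\frac{\delta(z)}{\delta(\zeta)}\Big)^{1/2}\frac{\|\omega\|}{r^{2n}\Delta^MV(\zeta)} .
\end{equation}
The first bound follows from \eqref{eq:pieces}. For the second, a derivative in $z$ along a Euclidean unit vector $e$ falls either on $z-\zeta$ or on some $y_{ij}(z)$, and
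\[
\|e\|_\zeta\le\frac{\Delta^{1/2}}{(\delta(\zeta)\delta(z))^{1/2}},\qquad
|dy_{ij}(e)|^2=\frac{|d\ell_{ij}(e)|}{4}\cdot\frac{|d\ell_{ij}(e)|}{|\ell_{ij}(z)|}\lesssim\frac1{\delta(\zeta)\delta(z)} .
\]

In case (1), the mean of $r^{1-2n}\Delta^{-M}$ over $B(z,1/2)$ in the second variable is $\lesssim\Delta(\zeta,z)^{-M}$, since $r^{1-2n}$ is locally integrable. By Fubini's theorem and Lemma~\ref{lem:sum},
\begin{align*}
[K\omega](z)&\lesssim\int\Delta(\zeta,z)^{-M}\,[\,\|\omega\|\,](\zeta)\,\frac{d\lambda(\zeta)}{V(\zeta)}\\
&\le\frac{a(z)}{\delta(z)}\int\Delta(\zeta,z)^{N-M}\Big(\frac{\delta(z)}{\delta(\zeta)}\Big)^{1-\eps}\frac{d\lambda(\zeta)}{V(\zeta)}\lesssim\frac{a(z)}{\delta(z)} .
\end{align*}
In case (2), the ball $B(z,1/2)$ contributes $O(a(z))$ to each of $K\omega(z)$ and $K\omega(z')$. For $\zeta$ outside this ball, $r\ge1/4$ along the segment $[z,z']$. By the second bound in \eqref{eq:kernel}, these $\zeta$ contribute to the difference at most a multiple of
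$a(z)\int\Delta^{N-M}(\delta(z)/\delta(\zeta))^{1/2-\eps}\,d\lambda/V\lesssim a(z)$.
\end{proof}

\subsection{Choice of the potential}

We may assume $X\ne\emptyset$. Let $f_0$ define $X$ and put $u_0=\log|f_0|$. We identify $\vartheta=\vartheta_X$ with the positive matrix of measures $(\partial_j\db_ku_0)$. Then $\mu=\delta\tr\vartheta$ is a constant multiple of $\mu_X$. Put
\[
b(z)=\delta(z)^2\,[\tr\vartheta](z),\qquad \Theta(z)=\sup_{\|v\|_z\le1}[\vartheta(v,v)](z).
\]
Our hypothesis concerns $b$. The quantity $\Theta$ contains the tangential components, and for now we only note the crude bound
\begin{equation}\label{eq:crude}
\sqrt{b\,\Theta}\lesssim\delta\,[\tr\vartheta]\lesssim\mu(\Omega)\,\delta^{-2n}.
\end{equation}

With $C_1$ from Lemma~\ref{lem:type}, let $r_0=1/(24C_1)$ and $L=(2C_1)^m$. For $\delta(z)\le t_0/L$ put $z^+=z_{(L-1)\delta(z)}$, so that $\delta(z^+)=L\delta(z)$. To a plurisubharmonic function $u\not\equiv-\infty$ we associate
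\[
U(z)=\max\{u(w):\|w-z\|_z\le r_0\}.
\]
It is finite, and upper semicontinuous because the norms depend continuously on $z$.

\begin{prop}\label{prop:potential}
Let $a\ge\sqrt{b\,\Theta}$ be $N'$-tempered. There are a function $f$ defining $X$ and a number $c_X>0$ such that, for $u=\log|f|$ and $\tilde a=a+c_X\delta^\eps$,
\begin{equation}\label{eq:descent}
U(z)\le U(z^+)+C\tilde a(z),\qquad \delta(z)\le t_0/L,
\end{equation}
where $C$ depends only on $\Omega$ and $N'$.
\end{prop}

\begin{proof}
Let $\omega_j=\db(\partial_ju_0)=\vartheta(e_j,\cdot)$. By the Cauchy--Schwarz inequality, $[\vartheta(e_j,v)](z)\le\sqrt{b\,\Theta}(z)/\delta(z)$ whenever $\|v\|_z\le1$. Let $v$ run through a basis of unit vectors in which $\|\cdot\|_z$ is comparable to the Euclidean norm of the coordinates. This gives $[\,\|\omega_j\|\,]\lesssim a/\delta$. Hence $g_j=K\omega_j$ satisfies $[g_j]\lesssim a/\delta$, and
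\[
\gamma=\partial u_0-\sum_jg_j\,dz_j
\]
is a holomorphic $1$-form.

The coefficients $\partial_kg_j-\partial_jg_k$ of $d\gamma$ are holomorphic. Their values at $z$ are thus obtained by integration against a circularly symmetric bump function of mass $1$ supported in $B(z,1/2)$. We can take its gradient $\lesssim1/(\delta(z)V(z))$. An integration by parts gives
\begin{equation}\label{eq:dgamma}
|d\gamma|\lesssim a/\delta^2 .
\end{equation}

Let $\phi_t(z)=z_t$ and $F(z)=-\int_0^{t_0}\gamma_{z_t}(\nu(z))\,dt$. The homotopy formula gives
\[
dF_z(v)-\gamma_z(v)=-(\phi_{t_0}^*\gamma)_z(v)+\int_0^{t_0}(d\gamma)_{z_t}\big(\nu(z),\,v+t\,d\nu_z(v)\big)\,dt .
\]
Since $\phi_{t_0}(\Omega)\Subset\Omega$, the form $\phi_{t_0}^*\gamma$ is bounded by some number $c_X$. By \eqref{eq:dgamma} and \eqref{eq:up}, $|d\gamma|(z_t)\lesssim a(z)\delta(z)^{-\eps}(\delta(z)+t)^{\eps-2}$. Only the term $t\,d\nu_z(v)$ in the integral contributes to the antilinear part. Therefore
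\[
|dF-\gamma|\lesssim\tilde a/\delta,\qquad |\db F|\lesssim\tilde a\,\delta^{-\eps}.
\]
By Lemma~\ref{lem:type}(1), $\|\db F\|\lesssim\tilde a$. Put $g=K(\db F)$ and $f=f_0e^{-2(F-g)}$. Then $f$ is holomorphic and defines $X$, and
\[
u=(u_0-2\re F)+2\re g,\qquad d(u_0-2\re F)=2\re\Big(\sum_jg_j\,dz_j+\gamma-dF\Big).
\]
Thus $[\nabla(u_0-2\re F)]\lesssim\tilde a/\delta$. Together with Proposition~\ref{prop:dbar}(2) for $g$, this gives
\begin{equation}\label{eq:shift}
\int_{B(z,1/4)}|u(w+e)-u(w)|\,d\lambda(w)\lesssim\tilde a(z)V(z),\qquad |e|\le\delta(z)/20 .
\end{equation}

By the sub-mean value property, $U(z)$ is at most the mean of $u$ over some translate $W\subset B(z,2r_0)$ of $B(z,r_0)$. By Lemma~\ref{lem:type}(2), $W+t\nu(z)\subset B(z_t,1/4)$ for $0\le t\le(L-1)\delta(z)$, and the last of these sets lies in $B(z^+,r_0)$. Boundedly many applications of \eqref{eq:shift} now give \eqref{eq:descent}.
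\end{proof}

\subsection{A barrier}

For an $N$-tempered function $\beta$ put
\[
\Phi_\beta(z)=\int_0^{t_0}\beta(z_t)\,\frac{dt}{\delta(z_t)} .
\]
In the next two lemmas the constants depend only on $\Omega$ and $N$.

\begin{lem}\label{lem:barrier}
The function $\Phi_\beta$ is continuous, and:
\begin{enumerate}
\item $|\Phi_\beta(z')-\Phi_\beta(z)|\lesssim\beta(z)$ for $z'\in B(z,3/4)$;
\item there are $c>0$ and $t_1\in(0,t_0/L]$ such that $\Phi_\beta(z)\ge\Phi_\beta(z^+)+c\beta(z)$ for $\delta(z)\le t_1$.
\end{enumerate}
\end{lem}

\begin{proof}
Tempered functions are continuous, hence so is $\Phi_\beta$.

(1) By Lemma~\ref{lem:type}(3), both $\Delta(z_t,z'_t)$ and $\Delta(z'_t,z_t)$ are $1+O((\delta(z)/\delta(z_t))^{2\eps})$. So is the ratio of the values of $\beta/\delta$ at $z'_t$ and $z_t$. By \eqref{eq:up}, the difference is $\lesssim\beta(z)\int_0^{t_0}(\delta(z)/\delta(z_t))^{\eps}\,dt/\delta(z_t)\lesssim\beta(z)$.

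(2) With $s=(L-1)\delta(z)$, the difference is $\big(\int_0^s-\int_{t_0}^{t_0+s}\big)\beta(z_t)\,dt/\delta(z_t)$. The first integral is $\gtrsim\beta(z)$, and the second is $\lesssim\delta(z)^{1-\eps}\beta(z)$.
\end{proof}

The next lemma replaces the tangential hypothesis: the gap between $u$ and a barrier lying above it controls all of $\Theta$.

\begin{lem}\label{lem:harnack}
Let $u=\log|f|$, where $f$ defines $X$. Let $\beta$ be $N$-tempered, and suppose that $D:=\Lambda+\Phi_\beta-U\ge0$ in $\Omega$ for some real $\Lambda$. Put $E=D+\beta$. Then
\[
\Theta(z)\le C_2E(z),\qquad E(z')\le C_2E(z)\quad\text{for }z'\in B(z,1/2),
\]
with $C_2=C_2(\Omega,N)$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:barrier}(1), the number $\Lambda'=\Lambda+\Phi_\beta(z)+C\beta(z)$ satisfies $u\le\Lambda+\Phi_\beta\le\Lambda'$ on $B(z,3/4)$. So $\Lambda'-u$ is nonnegative and plurisuperharmonic there. It is $\lesssim E(z)$ at a point where the maximum defining $U(z)$ is attained. The translate of $B(z,3/4-r_0)$ centred at that point contains $B(z,2/3)$. Hence
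\[
\int_{B(z,2/3)}(\Lambda'-u)\,d\lambda\lesssim E(z)V(z).
\]
Take a cut-off supported in $B(z,2/3)$ and equal to $1$ on $B(z,1/2)$, whose second derivatives are bounded along vectors with $\|v\|_z\le1$. Testing $\vartheta(v,v)=-\partial_v\db_v(\Lambda'-u)$ against it gives the first bound. For the second, $B(z',r_0)\subset B(z,2/3)$, so $D(z')\le\Lambda'-U(z')\lesssim E(z)$. Also $\beta(z')\lesssim\beta(z)$.
\end{proof}

\subsection{The maximum principle}

Let $N\ge2n+2$. We prove the theorem with $\mathcal B_{N-1}$.

\emph{Choice of $f$.} By Lemma~\ref{lem:chain} there is $N_1=N_1(\Omega,N)$ with the following property. If a function $E\ge0$ satisfies the second inequality of Lemma~\ref{lem:harnack}, then for all $\zeta,z\in\Omega$ there is $T\in[0,t_0]$ with
\begin{equation}\label{eq:global}
E(\zeta)\lesssim\Delta(\zeta,z)^{N_1}E(z_T),\qquad \delta(z_T)\lesssim\Delta(\zeta,z)^m\delta(\zeta).
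\end{equation}
Put $N'=\max\{N_1,2n\}+1$ and
\[
a(z)=\sup_{\zeta\in\Omega}\Big(\frac{\delta(z)}{\delta(\zeta)}\Big)^\eps\Delta(\zeta,z)^{-N'}\sqrt{b(\zeta)\Theta(\zeta)} .
\]
This function is $N'$-tempered. By \eqref{eq:crude} and \eqref{eq:funk}, $\sqrt{b\,\Theta}\le a\lesssim\mu(\Omega)\delta^{-2n}$. Let $f$, $u$, $c_X$ and $\tilde a$ be given by Proposition~\ref{prop:potential}. Iterating \eqref{eq:descent} shows that $U\le C_X\delta^{-2n}$ for some constant $C_X$.

\emph{Choice of the barrier.} The function
\[
\beta_0(z)=\int\Big(\frac{\delta(z)}{\delta(\zeta)}\Big)^\eps\Delta(\zeta,z)^{-N}\,\frac{d\mu(\zeta)}{S(\zeta)}
\]
is finite, because $S\gtrsim\delta^{2n-1}$ and $\Delta(\zeta,z)\ge\delta(z)/\delta(\zeta)$. It is $N$-tempered, and $b\lesssim\beta_0$. For $A\ge1$ and $\eta>0$ let
\[
\beta=A\,(\beta_0+c_X\delta^\eps+\eta\,\delta^{-2n-1}),
\]
which is also $N$-tempered. By Lemma~\ref{lem:barrier}(2), $U-\Phi_\beta$ tends to $-\infty$ at $\partial\Omega$. So it attains its maximum $\Lambda$ at some $z^0\in\Omega$.

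\emph{Claim: if $A$ is large, depending only on $\Omega$ and $N$, then $\delta(z^0)>t_1$.}

Suppose not. Define $D$ and $E$ as in Lemma~\ref{lem:harnack}, so that $D(z^0)=0$. Put $z^{j+1}=(z^j)^+$ for $0\le j\le k$, where $k$ is the last index with $\delta(z^k)\le t_1$. Let
\[
\mathcal E=\max_{0\le j\le k}\delta(z^j)^{-\eps}E(z^j)\in(0,\infty).
\]
Every point $(z^j)_T$ with $j\le k$ and $0\le T\le t_0$ is within boundedly many steps of one of $z^0,\dots,z^k$. Hence $\delta^{-\eps}E\lesssim\mathcal E$ at all these points.

We have $b\lesssim E/A$ and $\Theta\lesssim E$, so $\sqrt{b\,\Theta}\lesssim A^{-1/2}E$. With \eqref{eq:global} and $m\eps<1$, this gives
\[
\delta(\zeta)^{-\eps}\sqrt{b\,\Theta}(\zeta)\lesssim A^{-1/2}\Delta(\zeta,z^j)^{N_1+1}\mathcal E,\qquad\zeta\in\Omega,\ j\le k.
\]
Since also $c_X\delta^\eps\le E/A$, we obtain
\begin{equation}\label{eq:small}
\tilde a(z^j)\lesssim A^{-1/2}\,\delta(z^j)^\eps\,\mathcal E,\qquad 0\le j\le k .
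\end{equation}
On the other hand, \eqref{eq:descent} and Lemma~\ref{lem:barrier}(2) give
\[
D(z^{j+1})+c\beta(z^j)\le D(z^j)+C\tilde a(z^j),\qquad 0\le j\le k .
\]
As $D(z^0)=0$ and $D\ge0$, both $D(z^j)$ and $c\beta(z^j)$ are at most $C\sum_{i\le j}\tilde a(z^i)$. The numbers $\delta(z^i)$ increase geometrically, so \eqref{eq:small} yields $E(z^j)\lesssim A^{-1/2}\delta(z^j)^\eps\mathcal E$. Thus $\mathcal E\lesssim A^{-1/2}\mathcal E$, which is impossible for $A$ large. This proves the claim.

\emph{Conclusion.} Fix such an $A$. By the claim, $\Lambda\le\max_{\{\delta\ge t_1\}}U$, and this bound does not depend on $\eta$. The function $\Phi_{\delta^\eps}$ is bounded. Letting $\eta\to0$, we get $u\le\mathrm{const}+A\,\Phi_{\beta_0}$.

Finally, with $x=\delta(z_t)/\delta(\zeta)$ we have $\Delta(\zeta,z_t)\ge\max\{1,x\}$ and $\Delta(\zeta,z_t)\ge\Delta(\zeta,z)/2$. So
\[
\int_0^{t_0}x^\eps\Delta(\zeta,z_t)^{-N}\frac{dt}{\delta(z_t)}
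\lesssim\Delta(\zeta,z)^{1-N}\int_0^\infty\frac{x^\eps}{\max\{1,x\}}\,\frac{dx}x .
\]
Hence $\Phi_{\beta_0}\lesssim\mathcal B_{N-1}\mu$. Multiplying $f$ by a constant completes the proof. \qed

\section{Proof of Theorem \ref{thm:counter}}\label{sec:counter}

At a sequence of scales, our domain looks like the tube over a circular cone. The divisor lies over many disjoint thin caps along the generators, and each cap forces one Fourier coefficient of $\log|f|$ near the vertex. Obstructions by a forced coefficient are familiar from counterexamples to estimates for $\db$; see \cite{Sib,Du}.

\subsection{The domain and the divisor}

Write $z=x+iy=(z',z_3,z'')\in\C^2\times\C\times\C^{n-3}$. For $k\ge k_0$, with $k_0$ large, put
\[
J_k=e^{2^k},\qquad R_k=e^{-4^k},\qquad h_k=e^{-8^k}.
\]
Let $\chi$ be smooth and convex on $\mathbb R$, with $\chi(t)=0$ for $t\le1/20$ and $\chi(t)=t-1/10$ for $t\ge1/5$. Let $\psi$ be smooth and convex, with $\psi(t)=0$ for $t\le0$ and $\psi(t)=e^{-1/t}$ for $0<t\le1/4$. Define
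\begin{gather*}
\phi(r)=\sum_{k\ge k_0}h_k\,\chi\Big(J_k^2\frac r{R_k}+\frac{r^2}{R_k^2}\Big),\qquad r\ge0,\\
\rho=\phi(|x'|)+\psi(|z'|^2+|z_3|^2-4)+|z''|^2-x_3 .
\end{gather*}
Each term of $\phi(|x'|)$ is convex and vanishes near $x'=0$, and the series converges in $\mathcal C^\infty$. So $\rho$ is smooth and convex. It takes negative values and tends to $+\infty$ at infinity. Hence $\Omega=\{\rho<0\}$ is a smoothly bounded convex domain, and $\delta\simeq-\rho$ in $\Omega$. The formulas \eqref{eq:dual} and \eqref{eq:funk} remain valid, since they did not use finite type.

We drop the index $k$ when it is fixed. Constants below are independent of $k$. For $|x'|\le3R$, the terms of $\phi$ of index less than $k$ vanish, and those of larger index sum to $o(h)$ in $\mathcal C^2$.

Choose a set $\mathcal W_k$ of $\simeq J$ unit vectors of $\mathbb R^2$ with mutual angles at least $200/J$. For $\omega\in\mathcal W_k$ put
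\[
\ell=\ell_\omega=(J^2+2)\frac{\omega\cdot z'}R-\frac{z_3}h-\frac12,\qquad X_{k,\omega}=\{z\in\Omega:e^{\ell}=1\}.
\]
Let $t=|x'|/R$ and let $\alpha$ be the angle between $x'$ and $\omega$. From $\phi\ge h(J^2t+t^2-1/10)$ we get
\[
\re\ell\le\frac35-(t-1)^2-(J^2+2)\,t\,(1-\cos\alpha)-\frac{x_3-\phi}h .
\]
Thus $\re\ell<3/5$ in $\Omega$, and on $X_{k,\omega}$
\begin{equation}\label{eq:cap}
|t-1|<4/5,\qquad |\alpha|<4/J,\qquad \psi+|z''|^2<x_3-\phi<h .
\end{equation}
So $X=\bigcup_{k,\omega}X_{k,\omega}$ is a locally finite union of hyperplanes. We give each of them multiplicity one. Note that $X$ does not meet $\{x_3\ge|x'|\}$.

\subsection{The Carleson condition}

Near $X_{k,\omega}$ we use the affine coordinates
\[
w=\big(\omega\cdot z'/R,\ J\omega^\perp\cdot z'/R,\ \ell,\ z''/\sqrt h\big).
\]
Let $\hat w$ be $w$ without $w_3=\ell$. Let $|\cdot|_w$ be the Euclidean norm in these coordinates, and write $d\lambda(z)=\mathcal J\,d\lambda(w)$. Let $\mathcal N_{k,\omega}$ be the $1/10$-neighbourhood of $X_{k,\omega}$ for $|\cdot|_w$. By \eqref{eq:cap}, $(t_1,t_2):=\re(w_1,w_2)$ lies in $[1/10,2]\times[-8,8]$ on this set. So the sets $\mathcal N_{k,\omega}$ have disjoint projections on the $x'$-plane.

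On $\mathcal N_{k,\omega}$ the argument of $\psi$ is at most $8^{-k}+O(R)$. Hence $\psi\lesssim h$ there, and the first and second $w$-derivatives of $\psi/h$ are $O(8^{4k}R)$. Using $J^2(t-t_1)=t_2^2/(t+t_1)$, we find that
\[
\tilde\rho:=\frac\rho h=\re w_3+\frac{t_2^2}{2t_1}+(t_1-1)^2+|w''|^2+e_k(w),
\]
where $e_k$ is bounded and its first and second derivatives tend uniformly to $0$. So on $\mathcal N_{k,\omega}$ the function $\tilde\rho$ is bounded in $\mathcal C^2$, $|\partial\tilde\rho/\partial w_3|\simeq1$, and its Levi form is $\gtrsim|d\hat w|^2$. (For the last point, the $\psi$ term is convex and the rest of $e_k$ depends only on $t_1,t_2$.)

Let $\zeta\in\Omega$ be within $1/20$ of $X_{k,\omega}$. Put $d=-\tilde\rho(\zeta)\simeq\delta(\zeta)/h$ and $g=|\partial_{\hat w}\tilde\rho(\zeta)|$; both are bounded. Then
\begin{equation}\label{eq:norm}
\|v\|_\zeta\simeq\frac{|\partial\tilde\rho(\zeta)v|}d+\frac{|v|_w}{\sqrt d} .
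\end{equation}
Indeed, Taylor's formula gives $\lesssim$. Conversely, let $\|v\|_\zeta<1$. Convexity gives $|\partial\tilde\rho(\zeta)v|\le d$, so $|v|_w\lesssim d+|d\hat w(v)|$. Let $s=\min\{1,1/(20|v|_w)\}$. The mean of $\tilde\rho(\zeta+se^{i\theta}v)-\tilde\rho(\zeta)$ is $\gtrsim s^2|d\hat w(v)|^2$, and it is at most $sd$ by convexity. Hence $s|v|_w^2\lesssim d$, and so $|v|_w\lesssim\sqrt d$.

By \eqref{eq:norm}, $|d\ell(v)|\lesssim(d+g\sqrt d)\|v\|_\zeta$. On each hyperplane of $X_{k,\omega}$, the measure $\vartheta_X(v_1,v_2)$ is a constant times $d\ell(v_1)\overline{d\ell(v_2)}\,\mathcal J\,d\lambda(\hat w)$. So all the measures \eqref{eq:strong} are dominated by a fixed multiple of the measure $\mu^*$ given on these hyperplanes by
\[
d\mu^*=\frac{\mathcal J}h\,(d+g^2)\,d\lambda(\hat w)\lesssim h\,d\lambda(z',z'').
\]
We show that $\mu^*(B(\zeta,2))\lesssim S(\zeta)$ for every $\zeta\in\Omega$. Let $c>0$ be small.

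\emph{Case 1: $B(\zeta,2)$ contains a point $z$ of some $X_{k,\omega}$ with $\delta(\zeta)\le ch_k$.} For $0<s\le1$, the point $p=z+s(\zeta-z)$ satisfies $\delta(p)\le3ch$, and $\|s(\zeta-z)\|_p\le2$ by convexity. By \eqref{eq:norm}, $s|\zeta-z|_w\le1/20$ therefore implies $s|\zeta-z|_w\lesssim\sqrt c$. Hence $|\zeta-z|_w\lesssim\sqrt c$, and \eqref{eq:norm} holds at $\zeta$.

With $d$ and $g$ taken at $\zeta$, the ball $B(\zeta,2)$ has $w$-diameter $O(\sqrt d)$. It thus meets only one hyperplane of $X$. The section has $\hat w$-volume $\lesssim d^{n-2}\min\{d,d^2/g^2\}$, and the density of $\mu^*$ on it is $\lesssim\mathcal J(d+g^2)/h$. So $\mu^*(B(\zeta,2))\lesssim\mathcal Jd^n/h\simeq S(\zeta)$.

\emph{Case 2: $h_k<\delta(\zeta)/c$ for every $X_{k,\omega}$ meeting $B(\zeta,2)$.} Let $\tau=1/\|e_3\|_\zeta\ge\delta(\zeta)$. A complex line parallel to $e_3$ meets $B(\zeta,2)$ in a set of diameter at most $4\tau$. It meets at most one $X_{k,\omega}$, in collinear points spaced $2\pi h_k$ apart. So $\mu^*(B(\zeta,2))\lesssim\tau\,\lambda(B')$, where $B'$ is the projection of $B(\zeta,2)$ along $e_3$. Each slice of $B(\zeta,3)$ over $B'$ contains a disc of radius $\tau$, so $\tau^2\lambda(B')\lesssim V(\zeta)$. Thus $\mu^*(B(\zeta,2))\lesssim V(\zeta)/\tau\le S(\zeta)$.

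Hence $\vartheta_X$ is a Carleson current.

\subsection{Growth of the defining functions}

Suppose that $f$ defines $X$ and $|f|\lesssim\delta^{-N}$. Restricting to $z''=0$, we may assume $n=3$. Constants may now depend on $f$. Let $k$ be large and $u=\log|f|$. Then $u\le M:=C8^k$ on $\{|z|<3/2,\ x_3-\phi\ge h/20\}$. We claim that
\begin{equation}\label{eq:L1}
\int_{|y|<1/4}(M-u)(x+iy)\,dy\lesssim M\qquad\text{if }|x'|\le2R,\quad \phi+\frac h{20}\le x_3\le\frac14 .
\end{equation}
Fix $z'=x'+iy'$. The function $M-u(z',\cdot)$ is nonnegative and superharmonic on the square $[x_3,x_3+1]+i[-\frac12,\frac12]$. Its value at the centre is $O(M)$, because these centres stay in a fixed compact subset of $\Omega\setminus X$. Harmonic measure from the centre is $\gtrsim dy_3$ on the middle half of the left side. Integration in $y'$ gives \eqref{eq:L1}.

Fix a smooth function $\eta\ge0$ on $\mathbb R^3$, supported in $\{|y|<1/5\}$, with $\int\eta=1$. Put
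\[
q=k^2,\qquad x^0=(0,0,h/2),\qquad G=2h\,\frac{\partial u}{\partial z_3},\qquad \Sigma(y)=\sum_{\omega\in\mathcal W_k}e^{iq\im\ell_\omega}.
\]
We estimate $\mathcal I=\int G(x^0+iy)\overline{\Sigma(y)}\,\eta(y)\,dy$ in two ways.

\emph{Lower bound.} Fix $\omega$ and let $x^\omega=(R\omega,(J^2+5/4)h)$. On the segment $[x^0,x^\omega]$, $\re\ell$ increases from $-1$ to $1/4$. We have $x_3-\phi\ge h/4$ at both ends, hence on the whole segment by concavity. Consider the discs of radius $h/5$ in the direction $e_3$, centred at points $x+iy$ with $x$ on the segment and $|y|<1/5$. By \eqref{eq:cap} they meet no part of $X$ other than $X_{k,\omega}$. So $u-\log|1-e^\ell|$ is pluriharmonic near them, and
\[
H=2h\frac{\partial}{\partial z_3}\big(u-\log|1-e^\ell|\big)=G-\frac{e^\ell}{1-e^\ell}
\]
is holomorphic. At the centre of such a disc, $|H|$ is bounded by a multiple of the mean of $|u|+|\log|1-e^\ell||$ over the disc. The second term has bounded integrals in $y_3$, by periodicity. So \eqref{eq:L1} gives $\int_{|y|<1/5}|H(x+iy)|\,dy\lesssim M$ on the segment.

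Let $I(x)=\int(He^{-q\ell})(x+iy)\,\eta(y)\,dy$. Then $|I(x^\omega)|\lesssim Me^{-q/4}$. By the Cauchy--Riemann equations and an integration by parts, derivatives in $x$ can be moved onto $\eta$. Thus $|\nabla I|\lesssim Me^q$ on the segment, and
\[
|I(x^0)|\lesssim M(e^{-q/4}+Re^q)=o(1)\qquad(k\to\infty).
\]
Over $x^0$ we have $G=H+\sum_{j\ge1}e^{j\ell}$. For $j\ne q$, an integration by parts in $y_3$ gives $\int e^{(j-q)\ell}\eta\,dy=O(he^{q-j})$. Therefore $\int Ge^{-q\ell}\eta\,dy=1+o(1)$, uniformly in $\omega$. Since $\re\ell=-1$ there, summing over $\omega$ yields
\begin{equation}\label{eq:lower}
|\mathcal I|\gtrsim Je^{-q}.
\end{equation}

\emph{Upper bound.} Let $h/2\le s\le1/4$ and $|y|<1/5$. The Euclidean ball of radius $s/3$ about $se_3+iy$ lies in $\{x_3>|x'|\}$, and $x_3-\phi\ge s/3$ on it. So $M-u$ is nonnegative and harmonic on this ball, and
\begin{equation}\label{eq:grad}
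|\nabla u|\lesssim(M-u)/s\qquad\text{at }se_3+iy .
\end{equation}
For $\omega\ne\omega'$ write $q\im(\ell_\omega-\ell_{\omega'})=\xi\cdot y'$, so that $|\xi|\ge1/R$. Put
\[
A(s)=\int(M-u)(se_3+iy)\,e^{i\xi\cdot y'}\eta(y)\,dy .
\]
By \eqref{eq:L1}, $A=O(M)$. Since $u$ is harmonic in $z_3$ and the exponential does not depend on $y_3$, two integrations by parts give $A''=O(M)$. Hence $A'=O(M)$ on $[h/2,1/4]$. One integration by parts in $y'$, together with \eqref{eq:grad}, gives $|A(s)|\lesssim MR/s$. Taking $s=\sqrt R$, we conclude that $|A(h/2)|\lesssim M\sqrt R$. Consequently
\[
\int(M-u)(x^0+iy)\,|\Sigma|^2\eta\,dy\lesssim M(J+J^2\sqrt R)\lesssim MJ .
\]
By \eqref{eq:grad}, $|G|\lesssim M-u$ over $x^0$. The Cauchy--Schwarz inequality and \eqref{eq:L1} now give $|\mathcal I|\lesssim M\sqrt J$.

Comparing with \eqref{eq:lower}, we get $\sqrt J\lesssim Me^q$, that is, $e^{2^{k-1}}\lesssim8^ke^{k^2}$. This is false for large $k$. Since $H^p$ functions have polynomial growth in $1/\delta$, Theorem~\ref{thm:counter} is proved. \qed

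\end{document}
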